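\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\I}{\mathcal I}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\norm}[1]{\|#1\|}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\allowdisplaybreaks

\title{Frequency regulation and optimal dispatch\\ under arbitrary no-regret bidding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Convergence proofs for real-time electricity markets coupled to the grid assume that generators follow a prescribed bid update or take prices as given. This paper removes both assumptions. We construct a budget-balanced market for three or more participants, interconnected with the nonlinear swing equations, in which the accumulated squared errors in dispatch and frequency are bounded by a constant plus a multiple of the participants' total regret. Every no-regret behavior, with any bidding times, therefore restores the frequency and reaches the optimal dispatch in mean square. In convex problems, average prices and profits become competitive. With nonlinear tariffs, the result generically covers the global optimum under nonconvex AC line limits. The market lets each participant choose its own output and leaves the mismatch to the grid. We prove that every smooth mechanism with fading memory that has such a guarantee must do the same. Within this class, a safe and efficient market exists if and only if every combination of individually feasible outputs has a secure synchronous state. For grids that fail this test, we give a time-sharing market whose dispatch is always feasible.
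\end{abstract}

\section{Introduction}

Merging market clearing with frequency control places profit-seeking firms inside a feedback loop that must not fail. An independent system operator (ISO) chooses the rules of the market, but it does not choose the software with which the firms bid. A guarantee for one particular bid update is of limited use if a firm can earn more with another. We ask whether the rules alone can keep the grid synchronized under all bids, and deliver nominal frequency and optimal dispatch under a weak standard of rationality. Our standard is no regret: in the long run, no firm would have done better by submitting a fixed bid.

\subsubsection*{Literature review}
The stability of markets coupled to swing dynamics was studied in~\cite{alvarado}. Our starting point is the work of Stegink, Cherukuri, De~Persis, van~der~Schaft and Cort\'es~\cite{source}, which builds on~\cite{cherukuri,stegink}. They prove local convergence of iterative price bidding to an efficient Nash equilibrium with zero frequency deviation. Their result requires quadratic costs, a prescribed bid update and short inter-event times, and it leaves generator bounds, line limits and elastic demand to future work. The prescription matters, because in their static game every common bid is a Nash equilibrium. You et al.~\cite{you} treat line limits and a family of updates for price takers on a linearized network. Liu and Dvorkin~\cite{liu} derive prices from frequency for generators with a gradient response. Meanwhile, simulations show that learning agents can sustain prices above the competitive level~\cite{tacit}.

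No regret does not make standard markets efficient. It permits high prices in Bertrand competition~\cite{nadav,maiti,nisan}, and the known guarantees for Walrasian auctions lose a constant factor or require a large market~\cite{babaioff,cole}. Mechanism design offers exact results under stronger hypotheses. Hurwicz~\cite{hurwicz} and Walker~\cite{walker} obtain competitive outcomes at Nash equilibria. Healy and Mathevet~\cite{healy} make such equilibria stable under adaptive play when bounds on curvature are known, and Jordan~\cite{jordan} proves instability for general preferences. Banerjee, Chen and Sun~\cite{banerjee} implement in correlated equilibrium, using lotteries and reports from a finite set of states. That concept corresponds to the stronger requirement of no swap regret. We know of no earlier mechanism that implements the competitive outcome in coarse correlated equilibrium, the concept that corresponds to no regret.

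Several of our ingredients are borrowed. Facing each agent with a price set by others is the idea of~\cite{hurwicz,walker}. A player who profits from pricing excess demand appears in~\cite{arrow}. Summing regrets is the standard argument for zero-sum and smooth games~\cite{freund,cai,roughgarden}. Our grid estimate uses an energy function with a cross term, as in~\cite{source}.

\subsubsection*{Statement of contributions}
Our first contribution is a market in which regret bounds the errors in dispatch, frequency and phase angles (Theorem~\ref{thm:main}). The bound holds for all bid signals, so neither the initial bids nor the bidding times are restricted. It allows generator bounds, elastic demand and exact sinusoidal line limits on meshed networks. Participants may anticipate the full effect of their bids on the mechanism, and need not be small. Our second contribution is a converse (Theorem~\ref{thm:nec}). Whatever its bid format and payments, a smooth mechanism with fading memory that is efficient under learning must let each participant dictate its own output. It thus cannot always balance supply and demand, and has to rely on the frequency dynamics. This identifies exactly the grids on which such a market can be safe. Our third contribution shows that time sharing removes this restriction on the grid (Theorem~\ref{thm:rot}).

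\subsubsection*{Outline}
Sections~\ref{sec:grid} and~\ref{sec:problem} set up the network and the market. Section~\ref{sec:market} presents the mechanism and its guarantees. Section~\ref{sec:nec} contains the converse and the time-sharing market, and Section~\ref{sec:concl} discusses limitations. All proofs are in the appendices.

\subsubsection*{Notation}
We write $[n]=\{1,\dots,n\}$, $\1$ for the vector of ones, $\norm\cdot$ for the Euclidean norm and $\Pi$ for the orthogonal projection onto $\1^\perp$. Given scalar functions $f_1,\dots,f_n$ and $p\in\R^n$, we write $f(p)=\sum_if_i(p_i)$. Signals are measurable functions on $[0,\infty)$.

\section{Power network model}\label{sec:grid}

Consider a connected lossless network with $n$ buses and incidence matrix $D$. As in~\cite{source}, the phase angles $\delta$ and frequency deviations $\omega$ obey
\begin{equation}\label{eq:swing}
\dot\delta=\omega,\quad
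M\dot\omega=-D\Gamma\sin(D^T\delta)-A\omega+P-P_d .
\end{equation}
The inertia $M$, damping $A$ and line weights $\Gamma$ are diagonal and positive definite. The load $P_d$ is constant, and $P$ collects the outputs of the participants.

For a constant output $p$, not necessarily balanced, let $\nu(p)=\1^T(p-P_d)/\1^TA\1$. A set $S\subset\R^n$ is \emph{secure}, with angle $\gamma<\pi/2$, if for each $p\in S$ there is $\theta(p)\in\1^\perp$ with $\norm{D^T\theta(p)}_\infty\le\gamma$ and
\begin{equation}\label{eq:sync}
D\Gamma\sin(D^T\theta(p))=p-P_d-A\1\nu(p).
\end{equation}
This is the usual security assumption, imposed on a set of outputs. The vector $\theta(p)$ is unique (Appendix~\ref{app:grid}). We denote the deviation from this synchronous state by
\[
\chi_p=(\Pi\delta-\theta(p),\ \omega-\1\nu(p)).
\]
If $p$ is balanced, the second component is $\omega$.

\begin{proposition}[Response to arbitrary setpoints]\label{prop:grid}
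Let $S$ be compact, convex and secure with angle $\gamma$, and let $\gamma<\gamma'<\pi/2$. There are $\tau_0,r_0,c>0$ with the following property. Suppose $\tau\dot P=u-P$, where $\tau\ge\tau_0$, $P(0)\in S$ and $u$ is any signal in $S$. If $\norm{\chi_{P(0)}(0)}\le r_0$, then $\norm{D^T\delta(t)}_\infty<\gamma'$ for all $t$. Moreover, for all $p\in S$ and $T\ge0$,
\[
\int_0^T\norm{\chi_p}^2dt\le c\norm{\chi_p(0)}^2+c\int_0^T\norm{P-p}^2dt .
\]
\end{proposition}

\section{Problem statement}\label{sec:problem}

\subsection{Dispatch and supporting tariffs}

Participant $i$ produces $P_i$ in a compact interval $I_i$ at a private Lipschitz cost $C_i(P_i)$. Negative outputs represent elastic demand. Let $\I=\prod_iI_i$. The network constraints are given by a compact set $Z\subset\{z:\1^Tz=\1^TP_d\}$. The ISO wants to reach the solution $P^*$ of
\begin{equation}\label{eq:ed}
\text{minimize } C(p)\quad\text{subject to } p\in F:=Z\cap\I,
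\end{equation}
where $F$ is nonempty. For DC line limits, $Z$ is a polytope. For exact limits, $Z$ consists of the points $P_d+D\Gamma\sin(D^T\theta)\in\I$ whose line angles obey given bounds, and it need not be convex.

A \emph{tariff} $\phi_i$ assigns a payment rate to each output of participant $i$. We say that $\phi^*$ \emph{supports} $P^*\in F$ with margin $\mu>0$ if, for all $i\in[n]$, $p\in I_i$ and $z\in Z$,
\begin{subequations}\label{eq:supp}
\begin{align}
(C_i-\phi_i^*)(p)&\ge(C_i-\phi_i^*)(P_i^*)+\mu(p-P_i^*)^2,\label{eq:suppa}\\
\phi^*(z)&\ge\phi^*(P^*).\label{eq:suppb}
\end{align}
\end{subequations}
Adding these inequalities shows that $P^*$ is then the unique global solution of~\eqref{eq:ed}. A vector $\lambda$ is a \emph{competitive price} if the tariffs $p\mapsto\lambda_ip$ satisfy~\eqref{eq:supp} with $\mu=0$. For DC limits these are the locational marginal prices. In the setting of~\cite{source} they are the efficient Nash equilibrium bids.

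\begin{proposition}[Existence of supporting tariffs]\label{prop:supp}
\mbox{}
\begin{enumerate}
\item[(i)] Let each $C_i(p)-\mu p^2$ be convex. If $Z$ is a polytope, or $Z=F$ is convex, then linear tariffs support $P^*$ with margin $\mu$.
\item[(ii)] Let $Z=F$ be any compact set and let the $C_i$ be polynomials. For almost every choice of their linear coefficients, the tariffs $C_i(p)-\mu(p-P_i^*)^2$ support $P^*$ with margin $\mu$ for all sufficiently small $\mu>0$.
\end{enumerate}
\end{proposition}

For the quadratic costs of~\cite{source}, quadratic tariffs thus generically suffice under exact line limits on any network.

\subsection{Mechanisms and regret}

A \emph{mechanism} gives each participant a compact finite-dimensional bid set $\B_i$. It maps each bid signal $b$ in $\B=\prod_i\B_i$ causally to an output $P(t)\in\I$ and uniformly bounded payment rates $y_i(t)$. Periodic, asynchronous and self-triggered bidding are all special cases of bid signals. The profit and the \emph{regret} of participant $i$ are
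\begin{align*}
J_i(T;b)&=\int_0^T\big(y_i(t)-C_i(P_i(t))\big)dt,\\
R_i(T)&=\sup_{\beta_i\in\B_i}J_i(T;\beta_i,b_{-i})-J_i(T;b).
\end{align*}
In the supremum, the whole mechanism is run again with the constant bid $\beta_i$ and the same rival signals $b_{-i}$. Any power that $i$ has over prices or dispatch through the rules is therefore counted, in the spirit of policy regret~\cite{arora}. Let $R=\sum_iR_i$. A bid signal has \emph{no regret} if $\limsup_{T\to\infty}R_i(T)/T\le0$ for all $i$.

We seek a mechanism, designed without the cost functions, that keeps the grid synchronized for every bid signal and drives $(P,\omega)$ to $(P^*,0)$ for every signal with no regret.

\section{A self-dispatch market and its interconnection with the grid}\label{sec:market}

\subsection{Mechanism description}

Let $n\ge3$. For each bus, the ISO fixes a compact convex set $\Phi_i$ of admissible tariffs, consisting of polynomials of bounded degree. Their constant terms do not affect regret. The basic case is that of \emph{linear tariffs}, $p\mapsto\lambda_ip$ with $\lambda_i$ in a compact interval $\Lambda$. The ISO also names one participant $s$ as the \emph{scheduler} and, for each bus $i$, a \emph{dealer}
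\begin{equation}\label{eq:roles}
k(i)\in[n]\setminus\{i,s\}.
\end{equation}
One choice is $s=3$, $k(1)=2$ and $k(i)=1$ for $i\ge2$.

\begin{quote}
\emph{[Informal description]:} Each participant decides how much to produce and sells it to its dealer, at a tariff that the dealer posts. The scheduler chooses a dispatch that the network can carry and buys it from the dealers at the same tariffs. The loads pay the scheduler. Each dealer therefore holds the difference between scheduled and metered output at its bus. Any bid may be revised at any time.
\end{quote}

Formally, participant $j$ bids a quantity $q_j\in I_j$, a tariff $\phi_i\in\Phi_i$ for each $i$ with $k(i)=j$ and, if $j=s$, a schedule $z\in Z$. Outputs and payments are
\begin{subequations}\label{eq:mech}
\begin{align}
\tau\dot P_j&=q_j-P_j,\qquad P_j(0)\in I_j,\label{eq:lag}\\
y_j&=\phi_j(P_j)+\sum_{i:\,k(i)=j}\big(\phi_i(z_i)-\phi_i(P_i)\big)\notag\\
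&\quad+1_{\{j=s\}}\big(\phi(P_d)-\phi(z)\big).\label{eq:pay}
\end{align}
\end{subequations}
At every instant the payments add up to the bill $\phi(P_d)$ of the loads, so the ISO runs neither a deficit nor a surplus.

Frequency enters through the settlement. With linear tariffs, the derivative of the dealer's income with respect to $\lambda_i$ is $z_i-P_i$. By~\eqref{eq:swing},
\[
P_i-z_i=M_i\dot\omega_i+A_i\omega_i+[D\Gamma\sin(D^T\delta)]_i-(z_i-P_{di}),
\]
which is an area control error. A dealer that follows its profit gradient thus performs integral frequency control through the price. The ISO cannot simply take over this task with an integrator. A generator that withheld a small constant amount would then drive its own price to the cap.

\subsection{Regret bounds the dispatch and frequency errors}

\begin{theorem}[Security, optimal dispatch and competitive prices]\label{thm:main}
Let $\I$ be secure, and take $\gamma',\tau_0,r_0,c$ from Proposition~\ref{prop:grid} with $S=\I$. Let $\tau\ge\tau_0$ and $\norm{\chi_{P(0)}(0)}\le r_0$. For every bid signal, the interconnection of~\eqref{eq:swing} and~\eqref{eq:mech} has the following properties.
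\begin{enumerate}
\item[(i)] $\norm{D^T\delta(t)}_\infty<\gamma'$ for all $t\ge0$.
\item[(ii)] If admissible tariffs support $P^*$ with margin $\mu$, then for all $T\ge0$,
\begin{align}
\int_0^T\norm{P-P^*}^2dt&\le\frac{R(T)+K}\mu,\label{eq:main}\\
\int_0^T\norm{\chi_{P^*}}^2dt&\le c\norm{\chi_{P^*}(0)}^2+c\,\frac{R(T)+K}\mu .\label{eq:main2}
\end{align}
Here $K=\tau\sum_i\ell_i|I_i|$, and $\ell_i$ is a Lipschitz constant on $I_i$ for all $C_i-\phi_i$ with $\phi_i\in\Phi_i$.
\item[(iii)] Suppose moreover that the tariffs are linear, the supporting prices are interior to $\Lambda$, and the signal has no regret. Then every limit point $\lambda^\infty$ of $T^{-1}\int_0^T\lambda\,dt$ as $T\to\infty$ is a competitive price. Along the same sequence of times, the average profit of participant $j$ tends to
\[
\lambda_j^\infty P_j^*-C_j(P_j^*)+1_{\{j=s\}}(P_d-P^*)^T\lambda^\infty .
\]
\end{enumerate}
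\end{theorem}

In the limit of~(iii), every participant earns its competitive profit, dealing earns nothing, and the scheduler also receives the congestion rent. This holds even for a generator without which the load cannot be served.

Part~(ii) covers several models of behavior. Under no regret, the time averages of $\norm{P-P^*}^2$, $\norm\omega^2$ and $\norm{\Pi\delta-\theta(P^*)}^2$ tend to zero. Pointwise convergence cannot follow from no regret alone, because sufficiently rare excursions do not affect average profits. It does hold if $R$ is bounded above, by Barbalat's lemma, since the integrands have bounded derivatives. At an open-loop Nash equilibrium of the game with horizon $T$ we have $R(T)\le0$, so both integrals are bounded independently of $T$. Finally, in the one-shot game with $P=q$ the proof applies with $K=0$, and every coarse correlated equilibrium has $q=P^*$ almost surely.

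The constant bids $q=z=P^*$, $\phi=\phi^*$ have bounded regret by~\eqref{eq:supp}. In convex problems, a participant can also avoid regret without knowing the equilibrium.

\begin{proposition}[No regret is attainable unilaterally]\label{prop:ogd}
Let the tariffs be linear and let $Z$ and $C_j$ be convex. For every $\Delta>0$, participant $j$ has a strategy that changes its bid once every $\Delta$ time units and ensures $R_j(T)\le O(\sqrt T)$, whatever the others do.
\end{proposition}

If all participants use such strategies, with unrelated and arbitrarily long periods, the mean-square errors decay as $O(T^{-1/2})$. For nonconvex $Z$, Theorem~\ref{thm:main} aligns incentives with the global optimum but does not make it easy to compute. Lossless AC feasibility is already NP-hard~\cite{bienstock}.

\section{Necessity of self-dispatch}\label{sec:nec}

Mechanism~\eqref{eq:mech} does not enforce power balance, and it needs the whole box $\I$ to be secure. Here we determine when this can be avoided. Throughout the section, $Z=F$ is convex and $I_i$ is the projection of $F$ on coordinate $i$. Thus $\I$ consists of all combinations of individually feasible outputs. Fix $\mu>0$ and a compact interval $\Lambda$ with nonempty interior. Let $\C$ be the class of cost profiles for which each $C_i(p)-\mu p^2$ is convex and prices in $\Lambda$ support $P^*$ with margin $\mu$. Curvature has no upper bound in $\C$, so costs may rise steeply near private operating limits.

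\subsection{Characterization for regular mechanisms}

A mechanism is \emph{learning-efficient} if for every $\epsilon>0$ there is $\eta>0$ such that, for all costs in $\C$ and all bid signals,
\begin{multline*}
\max_i\limsup_{T\to\infty}R_i(T)/T\le\eta\\
\Longrightarrow\quad\limsup_{T\to\infty}\frac1T\int_0^T\norm{P-P^*}^2dt\le\epsilon .
\end{multline*}
It is \emph{safe} if there are $\gamma<\pi/2$ and an initial state of the grid from which $\norm{D^T\delta(t)}_\infty\le\gamma$ for all $t$ and all bid signals. It is \emph{regular} if its bid sets are convex and there are continuous maps $x:\B\to\I$ and $\bar y:\B\to\R^n$ with two properties:
\begin{itemize}
\item (Fading memory) If $b\equiv\beta$ on $[t-\Delta,t]$, then the distance from $(P(t),y(t))$ to $(x(\beta),\bar y(\beta))$ is bounded by a function of $\Delta$ alone that vanishes as $\Delta\to\infty$.
\item (Smoothness) The map $x$ is differentiable along the interior of each line segment in $\B$.
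\end{itemize}
This includes~\eqref{eq:mech}, and every market that periodically applies a smooth clearing rule with continuous payments to the current bids.

\begin{theorem}[Characterization of safe and efficient markets]\label{thm:nec}
\mbox{}
\begin{enumerate}
\item[(i)] In every regular learning-efficient mechanism, each participant dictates its own output. That is, for each $i$ and $a\in I_i$ there is $g_a\in\B_i$ with
\[
x_i(g_a,\beta_{-i})=a\quad\text{for all }\beta_{-i}.
\]
In particular, $x$ cannot satisfy power balance for all bids unless $F$ is a single point.
\item[(ii)] For $n\ge3$, a regular mechanism that is safe and learning-efficient exists if and only if $\I$ is secure.
\end{enumerate}
\end{theorem}

The idea behind~(i) is the following. Suppose a firm must adapt its bid to those of its rivals in order to stay within its operating limits. Then every fixed bid is occasionally very costly, and the firm accumulates negative regret. It can spend this surplus on imitating a firm with different costs. Excluding such imitation requires bids that work against all rival bids at once. Smoothness then forces these bids to determine the output.

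\subsection{An always feasible market based on time sharing}

If $F$ is secure but $\I$ is not, regularity must be given up. We let the dispatch keep moving for as long as the participants disagree. Time is divided into rounds, with round $l$ of length $l$, and bids are read at the start of each round. Participant $j$ proposes a complete dispatch $z^j\in F$. The round is split into $n$ equal slots, and
\[
\tau\dot P=u-P,\qquad u=z^j\text{ during slot }j,\qquad P(0)\in F.
\]
For each ordered pair $j\ne i$, a designated third participant posts a price $\lambda_{ji}$ from a compact interval that contains $\Lambda-\mu I_i$. This defines
\[
\phi_{ji}(p)=n^{-2}\big(\lambda_{ji}p+\tfrac\mu2p^2\big).
\]
Throughout the round, that participant receives $\phi_{ji}(z^j_i)$ from $j$ and pays $\phi_{ji}(z^i_i)$ to $i$, per unit time.

\begin{theorem}[Efficiency with feasibility at all times]\label{thm:rot}
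Let $n\ge3$ and let $F$ be secure. Choose $\tau$ and the initial state as in Proposition~\ref{prop:grid} with $S=F$. For every bid signal, the time-sharing market satisfies $P(t)\in F$ and $\norm{D^T\delta(t)}_\infty<\gamma'$ for all $t$. For costs in $\C$ and $T\ge1$,
\[
\int_0^T\!\big(\norm{P-P^*}^2+\norm{\chi_{P^*}}^2\big)dt\le\frac{2n(1+c)}\mu R(T)+O(\sqrt T),
\]
with an implied constant independent of the bids. In particular, this market is safe and learning-efficient.
\end{theorem}

Each participant can again avoid regret on its own (Appendix~\ref{app:rot}). These transfers sum to zero and serve only to select the dispatch. We make no claim that they yield competitive profits.

\section{Conclusions}\label{sec:concl}

Optimal dispatch and frequency regulation can be obtained from market rules alone, for every no-regret behavior of the participants and without conditions on their bidding times. Among regular mechanisms, this requires the physical network to absorb imbalances that the market leaves.

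The results have limits. Outputs must move slowly enough for the grid to follow, and the grid must start near a synchronous state. Regret holds the rival bids fixed, so collusion sustained by retaliation is not excluded, although~\eqref{eq:main} bounds from below the regret that any distortion requires. A generator and its dealer must be separate firms, since together they could be paid for energy they do not deliver. Robustness to coalitions, time-varying loads and the case of two participants remain open.

\appendices

\section{Proof of Proposition~\ref{prop:grid}}\label{app:grid}

Let $\vartheta=\Pi\delta$ and $U(\vartheta)=-\1^T\Gamma\cos(D^T\vartheta)$. On the convex set $\Omega=\{\vartheta\in\1^\perp:\norm{D^T\vartheta}_\infty\le\gamma'\}$, the Hessian of $U$ is bounded and dominates $\cos(\gamma')D\Gamma D^T$. Hence $U$ is strongly convex on $\Omega$, with some modulus $m>0$. By~\eqref{eq:sync}, $\theta(p)$ is unique and Lipschitz in $p\in S$.

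For $p\in S$, write $\chi_p=(e,v)$ and $\theta=\theta(p)$, and define
\[
W_p=U(\vartheta)-U(\theta)-\nabla U(\theta)^Te+\tfrac12v^TMv+\epsilon e^TMv .
\]
Let $g=\nabla U(\vartheta)-\nabla U(\theta)\in\1^\perp$. For fixed $p$ we have $\dot e=\Pi v$ and $M\dot v=-g-Av+P-p$. Therefore
\begin{align*}
\dot W_p&=-v^TAv+\epsilon\big(v^T\Pi Mv-e^Tg-e^TAv\big)\\
&\quad+(v+\epsilon e)^T(P-p).
\end{align*}
On $\Omega$ we have $e^Tg\ge m\norm e^2$. For small $\epsilon>0$, Young's inequality gives $c_1,\dots,c_4>0$, independent of $p$, such that while $\vartheta\in\Omega$,
\begin{gather}
c_1\norm{\chi_p}^2\le W_p\le c_2\norm{\chi_p}^2,\label{eq:W1}\\
\dot W_p\le-c_3\norm{\chi_p}^2+c_4\norm{\chi_p}\norm{P-p}.\label{eq:W2}
\end{gather}

Now let $p=P(t)$, which stays in $S$, and write $W,\chi$ for the resulting functions of time. The derivatives of $W_p$ with respect to $\theta$ and $\nu$ are $-\nabla^2U(\theta)e-\epsilon Mv$ and $-\1^TM(v+\epsilon e)$. Since $\norm{\dot P}\le\operatorname{diam}(S)/\tau$, there is $c_5>0$ such that, almost everywhere,
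\[
\dot W\le-c_3\norm\chi^2+c_5\norm\chi/\tau .
\]
Set $r=(\gamma'-\gamma)/2$, $r_0=r\sqrt{c_1/c_2}$ and $\tau_0=c_5/(c_3r_0)$. Then $W(0)\le c_2r_0^2$, and $\dot W\le0$ whenever $W>c_2r_0^2$. So $\norm\chi\le r$ for as long as $\vartheta\in\Omega$. This gives $\norm{D^T\vartheta}_\infty\le\gamma+\sqrt2\,r<\gamma'$, and $\vartheta$ never reaches the boundary of $\Omega$.

Consequently~\eqref{eq:W2} holds at all times for each fixed $p$. It implies
\[
\dot W_p\le-\frac{c_3}2\norm{\chi_p}^2+\frac{c_4^2}{2c_3}\norm{P-p}^2 .
\]
Integrating and using~\eqref{eq:W1} finishes the proof. \hfill$\blacksquare$

\section{Proof of Proposition~\ref{prop:supp}}

(i) Extend each $C_i$ to a convex Lipschitz function on $\R$. Optimality gives a subgradient $g$ of $C$ at $P^*$ such that $-g$ is normal to $F$. If $Z=F$, take $\lambda^*=g$. If $Z$ is a polytope, then $-g=g_Z+g_\I$ with $g_Z$ normal to $Z$ and $g_\I$ normal to $\I$, and we take $\lambda^*=-g_Z$. In both cases~\eqref{eq:suppb} holds and $P_i^*$ minimizes $C_i(p)-\lambda_i^*p$ on $I_i$. Strong convexity gives~\eqref{eq:suppa}.

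(ii) The optimal value $V(a)$ of~\eqref{eq:ed} is concave and Lipschitz in the vector $a$ of linear coefficients. By Alexandrov's theorem~\cite{evans}, a finite concave function has a second-order expansion at almost every point. At such a point $\nabla V(a)=P^*$, and there is $H>0$ with
\[
V(a+h)\ge V(a)+h^TP^*-H\norm h^2
\]
for all $h$, where large $h$ are covered by the Lipschitz bound. For $z\in F$ we have $C(z)+h^Tz\ge V(a+h)$. Taking $h=(P^*-z)/(2H)$ gives $C(z)\ge C(P^*)+\norm{z-P^*}^2/(4H)$. This proves~\eqref{eq:suppb} for $\mu\le1/(4H)$, and~\eqref{eq:suppa} holds with equality. \hfill$\blacksquare$

\section{Proofs of Theorem~\ref{thm:main} and Proposition~\ref{prop:ogd}}

\subsection{Proof of Theorem~\ref{thm:main}}

Part~(i) is Proposition~\ref{prop:grid} with $u=q$.

\textbf{(I) Sum of the regrets.} Define
\[
L(p,z,\phi)=C(p)+\phi(z)-\phi(p).
\]
Fix a constant bid profile $(q',z',\phi')$, and let participant $j$ alone switch to its part of this profile. The other outputs do not change. Its own output becomes $P_j'$, with $|P_j'(t)-q_j'|\le|I_j|e^{-t/\tau}$. By~\eqref{eq:roles}, participant $j$ does not post its own tariff, a dealer does not choose $z$, and the scheduler posts no tariff. The profit rate of $j$ therefore increases by exactly
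\begin{align*}
&(\phi_j-C_j)(P_j')-(\phi_j-C_j)(P_j)\\
&\quad+\sum_{i:\,k(i)=j}\big[(\phi_i'-\phi_i)(z_i)-(\phi_i'-\phi_i)(P_i)\big]\\
&\quad+1_{\{j=s\}}\big(\phi(z)-\phi(z')\big).
\end{align*}
The integral of this expression over $[0,T]$ is at most $R_j(T)$. Replacing $P_j'$ by $q_j'$ changes the integral by at most $\tau\ell_j|I_j|$. When we sum over $j$, the terms $\phi(P)$ and $\phi(z)$ cancel, and we obtain
\begin{equation}\label{eq:gap}
\int_0^T\big[L(P,z,\phi')-L(q',z',\phi)\big]dt\le R(T)+K .
\end{equation}

\textbf{(II) Dispatch and frequency.} Take $q'=z'=P^*$ and $\phi'=\phi^*$. Then $L(P^*,P^*,\phi)=C(P^*)$ for every $\phi$, while~\eqref{eq:supp} gives
\begin{equation}\label{eq:Llow}
L(P,z,\phi^*)\ge C(P^*)+\mu\norm{P-P^*}^2 .
\end{equation}
This proves~\eqref{eq:main}. Proposition~\ref{prop:grid} with $p=P^*$ yields~\eqref{eq:main2}.

\textbf{(III) Prices.} Identify linear tariffs with their prices, and let bars denote averages over $[0,T]$. The function $G(\lambda)=\min_{p\in\I,z\in Z}L(p,z,\lambda)$ is continuous. It satisfies $G(\lambda)\le C(P^*)$, with equality exactly when $\lambda$ is competitive. In~\eqref{eq:gap}, take $\phi'=\lambda^*$ and let $(q',z')$ attain $G(\bar\lambda)$. As $L$ is affine in $\lambda$, \eqref{eq:Llow} gives
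\[
0\le C(P^*)-G(\bar\lambda)\le(R(T)+K)/T .
\]
Under no regret, every limit point of $\bar\lambda$ is thus competitive.

\textbf{(IV) Profits.} Choose $\epsilon>0$ such that $\lambda^*+\epsilon v\in\Lambda^n$ for all unit vectors $v$. Using these prices and $q'=z'=P^*$ in~\eqref{eq:gap} gives $\epsilon\norm{\bar z-\bar P}\le(R(T)+K)/T$. Hence $\bar z-\bar P\to0$. Also, $R\ge-K$ and no regret together imply $R_j(T)/T\to0$ for each $j$. Up to $o(1)$, the average profit of $j$ therefore equals that of its best constant bid, which is
\begin{align*}
&\max_{p\in I_j}\big(\bar\lambda_jp-C_j(p)\big)+\sum_{i:\,k(i)=j}\max_{\lambda'\in\Lambda}\lambda'(\bar z_i-\bar P_i)\\
&\quad+1_{\{j=s\}}\max_{z'\in Z}\bar\lambda^T(P_d-z')+O(1/T).
\end{align*}
The sum tends to zero. At a competitive price, the other two maxima are attained at $P_j^*$ and $P^*$. This proves~(iii). \hfill$\blacksquare$

\subsection{Proof of Proposition~\ref{prop:ogd}}

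We use the following bound of Zinkevich~\cite{zinkevich}. Run projected subgradient ascent on a convex set of diameter $d$, with nonincreasing steps $\eta_l$, against any concave payoffs whose supergradients at step $l$ have norm at most $G_l$. The regret after $N$ steps is at most
\begin{equation}\label{eq:zink}
\frac{d^2}{2\eta_N}+\frac12\sum_{l=1}^N\eta_lG_l^2 .
\end{equation}
As the $l$th payoff, take the profit of $j$ over its $l$th period, with $P_j$ replaced by $q_j$. By~\eqref{eq:roles}, this is concave and uniformly Lipschitz in the bid of $j$. With $\eta_l=l^{-1/2}$, both~\eqref{eq:zink} and the total variation $V_T$ of $q_j$ on $[0,T]$ are $O(\sqrt T)$. From~\eqref{eq:lag} we get $\int_0^T|P_j-q_j|dt\le\tau(|I_j|+V_T)$. The replacement of $P_j$ by $q_j$ thus changes the realized profit by $O(\sqrt T)$, and the profit of a constant bid by $O(1)$. An incomplete last period contributes $O(1)$. \hfill$\blacksquare$

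\section{Proof of Theorem~\ref{thm:nec}}

Fix a regular learning-efficient mechanism.

\textbf{(I) Reduction to a static game.} For costs in $\C$, let $u_j(\beta)=\bar y_j(\beta)-C_j(x_j(\beta))$. For a probability measure $\sigma$ on $\B$, let
\[
r_j(\sigma)=\max_{\beta_j'}\int\big[u_j(\beta_j',\beta_{-j})-u_j(\beta)\big]d\sigma(\beta).
\]
With $\epsilon,\eta$ as in the definition of learning efficiency, we claim
\begin{equation}\label{eq:static}
\max_jr_j(\sigma)<\eta\ \Longrightarrow\ \int\norm{x-P^*}^2d\sigma\le\epsilon .
\end{equation}
Take a sequence of profiles whose empirical measures converge weakly to $\sigma$, and hold each profile for time $\Delta$. By fading memory, the average profits and squared error on each holding interval differ from their static values by $o(1)$ as $\Delta\to\infty$. This is uniform over the intervals and over constant deviations. The empirical averages of $u_j(\beta_j',\cdot)$ converge uniformly in $\beta_j'$, by uniform continuity. Thus $\limsup_TR_j(T)/T\le r_j(\sigma)+o(1)\le\eta$ for large $\Delta$. Applying learning efficiency and letting $\Delta\to\infty$ proves~\eqref{eq:static}.

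In particular, if $r_j(\sigma)\le0$ for all $j$, then $x=P^*$ $\sigma$-almost surely. Such a $\sigma$ exists, since a game with compact strategy sets and continuous payoffs has a mixed Nash equilibrium~\cite{glicksberg}.

\textbf{(II) Test costs.} Part~(i) is trivial if $I_i$ is a point. Otherwise fix $a\in\operatorname{int}I_i$. Linear maps carry relative interiors onto relative interiors, so there is $\xi$ in the relative interior of $F$ with $\xi_i=a$. Let $\lambda_0\in\operatorname{int}\Lambda$, $0<\alpha\le r$ and $\kappa\ge0$. Set $w(p)=\max\{|p-a|-r,0\}^2$, and define two profiles $C^\pm$ by
\begin{align*}
C_j^\pm(p)&=\lambda_0p+\mu(p-\xi_j)^2\qquad(j\ne i),\\
C_i^\pm(p)&=\lambda_0p+\mu(p-a\mp\alpha)^2+\kappa w(p).
\end{align*}
Let $Q$ be the orthogonal projection onto the subspace parallel to $F$, and let $e_i$ be the $i$th unit vector. Then $Qe_i\ne0$ and $Q\1=0$. For small $\alpha$, the points $P^\pm=\xi\pm\alpha Qe_i$ lie in $F$, and $w$ and $w'$ vanish at $P_i^\pm$. Hence
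\[
\nabla C^\pm(P^\pm)=\lambda_0\1\mp2\mu\alpha(e_i-Qe_i).
\]
This vector is annihilated by $Q$, and lies in $\Lambda^n$ for small $\alpha$. So $C^\pm\in\C$, with distinct optimizers $P^\pm$ that do not depend on $\kappa$.

\textbf{(III) One bid is closest to $a$ against all rival bids.} The set $X(\beta_{-i})=x_i(\B_i,\beta_{-i})$ is a compact interval whose endpoints are continuous in $\beta_{-i}$. We claim that there is $g_a\in\B_i$ such that $x_i(g_a,\beta_{-i})$ is the point of $X(\beta_{-i})$ closest to $a$, for every $\beta_{-i}$.

Suppose not, and consider the continuous function
\[
E(\beta)=|x_i(\beta)-a|-\operatorname{dist}(a,X(\beta_{-i}))\ge0 .
\]
For each $\beta_i$ it is positive at some $\beta_{-i}$. By compactness, there are $r>0$ and $\beta^1_{-i},\dots,\beta^N_{-i}$ with $\max_lE(\beta_i,\beta^l_{-i})\ge2r$ for all $\beta_i$. Choose $\beta^l_i$ with $E(\beta^l)=0$, and let $\sigma_0$ be uniform on $\beta^1,\dots,\beta^N$. For every $\beta_i$, the difference
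\[
w(x_i(\beta_i,\beta^l_{-i}))-w(x_i(\beta^l))
\]
is nonnegative for all $l$ and at least $r^2$ for some $l$.

Use this $r$ in~(II) and fix a small $\alpha$. Put $\epsilon=\norm{P^+-P^-}^2/4$ and take the corresponding $\eta$. Let $H$ bound the oscillation on $\B$ of $(C_i^+-C_i^-)\circ x_i$ and of all the payoffs for $\kappa=0$. Choose $\rho\in(0,1/2]$ with $\rho H<\eta$, and then $\kappa$ with $\rho\kappa r^2/N\ge H$. Let $\sigma^+$ be a mixed Nash equilibrium for $C^+$, and set
\[
\sigma=(1-\rho)\sigma^++\rho\sigma_0 .
\]
We evaluate the regrets of $\sigma$ for the costs $C^-$. The participants $j\ne i$ have the same costs in both profiles, so $r_j(\sigma)\le\rho H<\eta$. For participant $i$,
\[
r_i(\sigma)\le(1-\rho)H+\rho\big(H-\kappa r^2/N\big)\le0 .
\]
By~\eqref{eq:static}, $\int\norm{x-P^-}^2d\sigma\le\epsilon$. But $x=P^+$ holds $\sigma^+$-almost surely, so this integral is at least $2\epsilon$. The contradiction proves the claim.

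\textbf{(IV) The attainable interval does not depend on the rivals.} For $a<a'$ in $\operatorname{int}I_i$, we show that the length of $[a,a']\cap X(\beta_{-i})$ is constant. Let $\beta_{-i}(t)$, $t\in[0,1]$, parametrize a segment, and let $f_a(t)=x_i(g_a,\beta_{-i}(t))$. The length in question is $f_{a'}-f_a$, which is continuous on $[0,1]$ and differentiable on $(0,1)$.

Fix $t_0\in(0,1)$. If the length vanishes at $t_0$, it is minimal there and its derivative is zero. Otherwise $a_0:=f_a(t_0)$ lies in $[a,a')$ and strictly below the upper endpoint of $X(\beta_{-i}(t_0))$. Applying~(III) to $a_0$ gives a differentiable function $f_{a_0}$ with
\[
f_{a_0}=\max\{a_0,f_a\}\quad\text{near }t_0 .
\]
Both $f_{a_0}$ and $f_{a_0}-f_a$ have a local minimum at $t_0$. Hence $\dot f_a(t_0)=0$. Symmetrically, $\dot f_{a'}(t_0)=0$. The length therefore has zero derivative along every segment, and is constant.

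\textbf{(V) The attainable interval is $I_i$.} Suppose that this constant is zero for some $a<a'$. Use~(II) at the midpoint of $[a,a']$, with $\kappa=0$ and $\alpha$ so small that $P_i^+\in(a,a')$. Under a mixed Nash equilibrium $\sigma^+$ for $C^+$, the interval $X(\beta_{-i})$ almost surely contains $P_i^+$. It meets $[a,a']$ in length zero, so it equals $\{P_i^+\}$. No deviation of $i$ then changes its output, and its regret does not depend on its cost. Thus $\sigma^+$ has nonpositive regrets for $C^-$ as well. By~(I), $P^+=P^-$, a contradiction.

Every $X(\beta_{-i})$ therefore meets every nondegenerate subinterval of $I_i$, and equals $I_i$. Hence $x_i(g_a,\cdot)\equiv a$ for interior $a$. The endpoints follow by compactness of $\B_i$. This proves~(i).

\textbf{(VI) Security.} Suppose the mechanism is also safe, with angle $\gamma$, and let $p\in\I$. By~(i), some constant bids give $P(t)\to p$. Along this trajectory, $\vartheta=\Pi\delta$ stays in the compact set $\{\vartheta\in\1^\perp:\norm{D^T\vartheta}_\infty\le\gamma\}$, and $v=\omega-\1\nu(p)$ is bounded because $A>0$. By the Arzel\`a--Ascoli theorem, a sequence of time shifts converges to a bounded solution of~\eqref{eq:swing} with $P\equiv p$ that obeys the same angle bound. Let $f=p-P_d-A\1\nu(p)\in\1^\perp$, and let $U$ be as in Appendix~\ref{app:grid}. Along the limit solution,
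\[
\tfrac{d}{dt}\big(U(\vartheta)-f^T\vartheta+\tfrac12v^TMv\big)=-v^TAv .
\]
LaSalle's principle yields a limit point with $v=0$ and $\nabla U(\vartheta)=f$, which is~\eqref{eq:sync}. So $\I$ is secure.

Conversely, let $\I$ be secure and $n\ge3$. Mechanism~\eqref{eq:mech} with linear tariffs is regular, with $x=q$. By Theorem~\ref{thm:main} it is safe, and learning-efficient with $\eta=\mu\epsilon/n$. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:rot}}\label{app:rot}

Since $u(t)\in F$, convexity gives $P(t)\in F$, and Proposition~\ref{prop:grid} gives the angle bound.

On each slot, $\int\norm{P-u}dt\le\tau\operatorname{diam}F$ for any bids. Evaluating costs at $u$ instead of $P$ thus changes each actual or counterfactual profit by $O(1)$ per round. After this change, the average profit rate of $j$ in a round has three parts: a term independent of its bid, its income from the prices it posts, and $-L_j$, where
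\[
L_j=\tfrac1nC_j(z^j_j)+\sum_{i\ne j}\big[\phi_{ji}(z^j_i)-\phi_{ij}(z^j_j)\big].
\]
The prices in $L_j$ are posted by others, and the income from posting prices does not involve $z^j$. Writing $\mathbf z=(z^1,\dots,z^n)$, the sum of the $L_j$ is
\[
\mathcal L(\mathbf z,\lambda)=\tfrac1n\sum_jC_j(z^j_j)+\sum_j\sum_{i\ne j}\big[\phi_{ji}(z^j_i)-\phi_{ji}(z^i_i)\big].
\]

Let $\lambda^*$ be the supporting prices. Consider the constant bids with all proposals equal to $P^*$ and $\lambda'_{ji}=\lambda_i^*-\mu P_i^*$, and let each participant deviate to them alone. The gains from the proposals sum to $\mathcal L(\mathbf z,\lambda)-C(P^*)/n$. The gains from the prices sum to $\mathcal L(\mathbf z,\lambda')-\mathcal L(\mathbf z,\lambda)$. The total is $\mathcal L(\mathbf z,\lambda')-C(P^*)/n$.

Put $\psi_i(p)=\lambda_i^*p+\frac\mu2(p-P_i^*)^2$. The tariff with price $\lambda'_{ji}$ equals $\psi_i/n^2$ up to a constant. By~\eqref{eq:supp},
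\begin{align*}
\mathcal L(\mathbf z,\lambda')&=\frac1n\sum_j(C_j-\psi_j)(z^j_j)+\frac1{n^2}\sum_j\psi(z^j)\\
&\ge\frac1nC(P^*)+\frac\mu{2n^2}\sum_j\norm{z^j-P^*}^2 .
\end{align*}
Multiply by the length of the round and sum over the rounds. There are $O(\sqrt T)$ rounds before time $T$, and an incomplete last round has length $O(\sqrt T)$. Hence
\[
\frac\mu{2n}\int_0^T\norm{u-P^*}^2dt\le R(T)+O(\sqrt T).
\]
Since $\tau\frac d{dt}\norm{P-P^*}^2\le\norm{u-P^*}^2-\norm{P-P^*}^2$, the same bound holds with $P$ in place of $u$. Proposition~\ref{prop:grid} completes the proof. \hfill$\blacksquare$

To see that no regret is attainable, note that $L_j$ is convex in $z^j$ because $C_j(p)-\mu p^2$ is convex, and that the income from posting prices is affine in them. Applying~\eqref{eq:zink} with $G_l=O(l)$ and $\eta_l=l^{-3/2}$ gives $R_j(T)\le O(T^{3/4})$.

\begin{thebibliography}{99}
\bibitem{alvarado} F.~L. Alvarado, J.~Meng, C.~L. DeMarco, and W.~S. Mota, ``Stability analysis of interconnected power systems coupled with market dynamics,'' \emph{IEEE Trans. Power Syst.}, vol.~16, 2001.
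\bibitem{source} T.~Stegink, A.~Cherukuri, C.~De~Persis, A.~van~der~Schaft, and J.~Cort\'es, ``Hybrid interconnection of iterative bidding and power network dynamics for frequency regulation and optimal dispatch,'' arXiv:1803.04216.
\bibitem{cherukuri} A.~Cherukuri and J.~Cort\'es, ``Iterative bidding in electricity markets: Rationality and robustness,'' \emph{IEEE Trans. Netw. Sci. Eng.}, vol.~7, 2020.
\bibitem{stegink} T.~Stegink, A.~Cherukuri, C.~De~Persis, A.~van~der~Schaft, and J.~Cort\'es, ``Frequency-driven market mechanisms for optimal dispatch in power networks,'' arXiv:1801.00137.
\bibitem{you} P.~You, Y.~Jiang, E.~Yeung, D.~F. Gayme, and E.~Mallada, ``On the stability, economic efficiency and incentive compatibility of electricity market dynamics,'' arXiv:2112.05811.
\bibitem{liu} X.~Liu and V.~Dvorkin, ``Online electricity pricing from frequency measurements,'' arXiv:2604.09931.
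\bibitem{tacit} J.~Seredy\'nski and G.~Tsaousoglou, ``AI agents in algorithmic electricity markets: On the emergence of tacit collusion,'' arXiv:2608.26896.
\bibitem{nadav} U.~Nadav and G.~Piliouras, ``No regret learning in oligopolies: Cournot vs. Bertrand,'' in \emph{Proc. SAGT}, 2010.
\bibitem{maiti} A.~Maiti, J.~Liu, K.~Jamieson, and L.~J. Ratliff, ``Revisiting the Bertrand paradox via equilibrium analysis of no-regret learners,'' arXiv:2602.21620.
\bibitem{nisan} N.~Nisan and E.~Zerah, ``Domination-avoiding learning agents cannot collude,'' arXiv:2606.01275.
\bibitem{babaioff} M.~Babaioff, B.~Lucier, N.~Nisan, and R.~Paes~Leme, ``On the efficiency of the Walrasian mechanism,'' arXiv:1311.0924.
\bibitem{cole} R.~Cole and Y.~Tao, ``Large market games with near optimal efficiency,'' arXiv:1508.07370.
\bibitem{hurwicz} L.~Hurwicz, ``Outcome functions yielding Walrasian and Lindahl allocations at Nash equilibrium points,'' \emph{Rev. Econ. Stud.}, vol.~46, 1979.
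\bibitem{walker} M.~Walker, ``A simple incentive compatible scheme for attaining Lindahl allocations,'' \emph{Econometrica}, vol.~49, 1981.
\bibitem{healy} P.~J. Healy and L.~Mathevet, ``Designing stable mechanisms for economic environments,'' \emph{Theor. Econ.}, vol.~7, pp.~609--661, 2012.
\bibitem{jordan} J.~S. Jordan, ``Instability in the implementation of Walrasian allocations,'' \emph{J. Econ. Theory}, vol.~39, 1986.
\bibitem{banerjee} S.~Banerjee, Y.-C. Chen, and Y.~Sun, ``Correlated equilibrium implementation: Navigating toward social optima with learning dynamics,'' arXiv:2506.03528.
\bibitem{arrow} K.~J. Arrow and G.~Debreu, ``Existence of an equilibrium for a competitive economy,'' \emph{Econometrica}, vol.~22, 1954.
\bibitem{freund} Y.~Freund and R.~E. Schapire, ``Adaptive game playing using multiplicative weights,'' \emph{Games Econ. Behav.}, vol.~29, 1999.
\bibitem{cai} Y.~Cai, O.~Candogan, C.~Daskalakis, and C.~Papadimitriou, ``Zero-sum polymatrix games: A generalization of minmax,'' \emph{Math. Oper. Res.}, vol.~41, 2016.
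\bibitem{roughgarden} T.~Roughgarden, ``Intrinsic robustness of the price of anarchy,'' \emph{J. ACM}, vol.~62, 2015.
\bibitem{arora} R.~Arora, O.~Dekel, and A.~Tewari, ``Online bandit learning against an adaptive adversary: From regret to policy regret,'' in \emph{Proc. ICML}, 2012.
\bibitem{bienstock} D.~Bienstock and A.~Verma, ``Strong NP-hardness of AC power flows feasibility,'' \emph{Oper. Res. Lett.}, vol.~47, 2019.
\bibitem{evans} L.~C. Evans and R.~F. Gariepy, \emph{Measure Theory and Fine Properties of Functions}. CRC Press, 1992.
\bibitem{zinkevich} M.~Zinkevich, ``Online convex programming and generalized infinitesimal gradient ascent,'' in \emph{Proc. ICML}, 2003.
\bibitem{glicksberg} I.~L. Glicksberg, ``A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points,'' \emph{Proc. Amer. Math. Soc.}, vol.~3, 1952.
\end{thebibliography}

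\end{document}
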